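\documentclass[article,oneside,reqno]{memoir}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\X{\mathcal X}
\renewcommand\L{\mathcal L}
\newcommand\F{\mathcal F}
\newcommand\eps{\epsilon}
\newcommand\Sbar{\overline S}
\newcommand\ddbar{\tfrac{i}{2\pi}\partial\overline\partial}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\tr{\operatorname{tr}}

\makeatletter \@addtoreset{equation}{chapter} \makeatother
\renewcommand\theequation{\thechapter.\arabic{equation}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}
\title{Mean value inequalities, multiplication of sections and
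K-semistability of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ross and Thomas that a polarised
orbifold with a constant scalar curvature K\"ahler metric is K-semistable.

A test configuration filters the ring of sections, and the Futaki invariant
measures how the average weight changes when the degree is doubled. We estimate
this change by bounding the norm of multiplication. The bound comes from
Jensen's inequality on the cone over the orbifold, which is a manifold. No
projective embedding, moment map, Bergman kernel expansion or partial
differential equation is used. The same argument gives Donaldson's lower bound
on the Calabi functional for orbifolds.
\end{abstract}

\renewcommand{\contentsname}{}
\tableofcontents*

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}

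A K\"ahler metric of constant scalar curvature (cscK) in $c_1(L)$ restricts the
ways in which $(X,L)$ can degenerate: every test configuration must have
nonnegative Futaki invariant $F_1$. This property is called K-semistability. It
was established for manifolds by Donaldson \cite{Do} and for orbifolds by Ross
and Thomas \cite{RT}, and it underlies many of the known obstructions to cscK
and Sasaki-Einstein metrics.

In this paper we derive it from the ring structure of
$R=\bigoplus_kH^0(L^k)$. The idea is easiest to describe for a manifold. A test
configuration gives a multiplicative filtration of $R$, whose average weight in
degree $k$ is
\[
\overline\lambda_k=F_0k-F_1+O(k^{-1}).
\]
The weight of a product is at least the sum of the weights of its factors. If
the multiplication $H^0(L^k)\otimes H^0(L^k)\to H^0(L^{2k})$ treated all
directions equally, we would expect
$\overline\lambda_{2k}\ge2\overline\lambda_k$, which in the limit says that
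$F_1\ge0$. The $L^2$ norms of a cscK metric turn out to make this true up to an
error which tends to zero. Three observations turn the idea into a proof that
covers orbifolds.

\begin{itemize}
\item The complement $Y$ of the zero section in $L^{-1}$ is a manifold, and $R$
is a ring of functions on it. We do all the analysis on $Y$, using a Gaussian
weight. This sums over all degrees at once, so the periodic terms caused by the
stabilisers drop out.
\item Only \emph{upper} bounds are needed, one for evaluation at a point of $Y$
and one for restriction to the diagonal of $Y\times Y$. These are local, and
both follow from one calculation with Jensen's inequality. Riemann-Roch supplies
the only lower bound.
\item The test configuration enters through a single fact of linear algebra:
the squared Hilbert-Schmidt norm of a contraction is at most its rank. So the
singularities of the central fibre play no role.
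\end{itemize}

The result is \cite[Theorem 1.1]{RT}, for arbitrary test configurations and
with orbifold structure allowed in codimension one.

\begin{thm}\label{thm:main}
A polarised orbifold $(X,L)$ with cyclic stabiliser groups is K-semistable
whenever $c_1(L)$ contains an orbifold K\"ahler metric of constant scalar
curvature.
\end{thm}

Apart from standard facts about ample line bundles, the only results we quote
are the Riemann-Roch expansions that are needed to define $F_1$.

The proof in \cite{RT} adapts that of \cite{Do}. It uses weighted projective
embeddings and their moment maps, the weighted Bergman kernel expansion of
\cite{RT2}, and a $C^2$ expansion of implicitly defined Fubini-Study metrics.
Collins and Sz\'ekelyhidi \cite{CS} build on it to treat irregular Sasaki
manifolds. A second route to K-semistability combines convexity of the K-energy
along weak geodesics \cite{BB} with a formula for its slope at infinity
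\cite{BHJ2}; see \cite{vC,ACL} for the Sasaki setting. The present proof uses
none of these results.

The closest antecedent of our method is the work of Finski \cite{Fi}. He views
multiplication of sections on a manifold as restriction to the diagonal, and
shows that modulo its kernel it is a multiple of an isometry up to a relative
error $O(k^{-1})$. The Futaki invariant lives at exactly the order of this
error, and Proposition \ref{prop:mean}(b) supplies the missing coefficient, in
the one direction required. Several other ingredients are also borrowed. The
filtration of a test configuration is due to Witt Nystr\"om \cite{WN} (see also
\cite{Sz,BHJ}), and its weighted Bergman function is studied in \cite{Fi2}.
Pairing a mean value inequality with a dimension count is, to leading order, a
device of Berndtsson \cite{Bn} and Berman \cite{Be}. The Gaussian integrals are
those of the peak section method \cite{Ti,Lu}. Lifting to $L^{-1}$ follows
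Zelditch \cite{Ze}, and our generating functions are versions of the index
character of \cite{MSY,CS}. Averaging over degrees to remove periodic terms is
an idea of \cite{RT,RT2}. What we believe to be new is the second order estimate
on the diagonal, and its use to compare weights in Proposition
\ref{prop:doubling}.

\section{Extensions}

\noindent\textbf{The Calabi functional.} Constancy of the scalar curvature is
used only in the last line of the proof. For a general metric we get Donaldson's
lower bound on the Calabi functional, for orbifolds and for all $L^q$ norms with
$1<q<\infty$; see Theorem \ref{thm:calabi}.
\smallskip

\noindent\textbf{Other stabilisers.} The cone $Y$ is smooth because the
stabilisers act faithfully on $L$, which forces them to be cyclic. We do not
treat other groups. For recent work on Bergman kernels in that direction see
\cite{KR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
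\chapter{Polarised orbifolds and their cones}

\section{Conventions}

Let $X$ be a compact connected complex orbifold of dimension $n\ge1$, and put
\[
m=n+1.
\]
As in \cite{RT}, a \emph{polarisation} is an orbifold line bundle $L$ such that
each stabiliser group acts faithfully on the corresponding fibre, and some
positive power of $L$ descends to an ample bundle on the underlying variety. We
write $R_k=H^0(X,L^k)$ and $R=\bigoplus_{k\ge0}R_k$.

Fix an orbifold K\"ahler metric $\omega\in c_1(L)$ and a hermitian metric on $L$
with curvature $2\pi\omega$. The scalar curvature of a K\"ahler metric
$\ddbar\varphi$ is normalised to be
$-\varphi^{a\bar b}\partial_a\partial_{\bar b}\log\det(\varphi_{c\bar d})$. Let
$S$ be the scalar curvature of $\omega$, and $\Sbar$ its average. The letter $C$
denotes positive constants, which depend only on these data and, later, on the
test configuration.

\section{The cone}

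Let $Y$ be the total space of $L^{-1}$ with its zero section removed. Over a
chart $U/G$ it is $(U\times\C^*)/G$, and $G$ acts freely here because
stabilisers act faithfully on the fibres of $L$. So $Y$ is a complex
\emph{manifold} of dimension $m$. It carries a $\C^*$-action, and elements of
$R_k$ are holomorphic functions on $Y$, homogeneous of degree $k$. Let
$\psi\colon Y\to(0,\infty)$ be the squared norm. Its level sets are compact. Set
\[
\Omega=\ddbar\psi,\qquad dV=\frac{\Omega^m}{m!}\,,\qquad \sigma=S-nm,
\]
where functions on $X$ are pulled back to $Y$. Dilation by $r>0$ multiplies
$\psi$ and $\Omega$ by $r^2$.

\begin{lem}\label{lem:cone}
The form $\Omega$ is K\"ahler, with scalar curvature $\sigma/\psi$. If $\theta$
is an angular coordinate on the fibres then
$dV=\psi^n\,d\psi\,\frac{d\theta}{2\pi}\,\frac{\omega^n}{n!}$.
\end{lem}

\begin{proof}
Locally $\psi=\exp(\zeta+\bar\zeta+\varphi(z))$, where $e^\zeta$ is a fibre
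coordinate and $\omega=\ddbar\varphi$. Thus
\[
\Omega=\psi\left(\omega+\tfrac i{2\pi}\,\partial\log\psi\wedge
\overline\partial\log\psi\right)>0,
\]
and the complex Hessian of $\psi$ in the coordinates $(z,\zeta)$ has determinant
$\psi^m\det(\varphi_{a\bar b})$. This gives the formula for $dV$. It also shows
that the Ricci form is $\operatorname{Ric}(\omega)-m\omega$, whose trace with
respect to $\Omega$ is $(S-nm)/\psi$.
\end{proof}

For functions $f$ on $Y$ and $g$ on $Y\times Y$ define
\[
\|f\|^2=\int_Y|f|^2e^{-\psi}dV,\qquad
\|g\|^2=\int_{Y\times Y}|g(y,y')|^2e^{-\psi(y)-\psi(y')}dV(y)\,dV(y').
\]
The spaces $R_k$ are mutually orthogonal, by $S^1$-invariance. If $f\in R_k$
then $|f|^2$ is proportional to $\psi^k$ on each fibre. So for $\eps>0$ and any
bounded function $u$ on $X$, integration along the fibres gives
\begin{align}
\int_Y|f|^2e^{-(1+\eps)\psi}dV&=(1+\eps)^{-k-m}\|f\|^2,\label{eq:gamma0}\\
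\int_Y\frac u\psi\,|f|^2e^{-(1+\eps)\psi}dV
&=\frac{1+\eps}{k+n}\int_Yu\,|f|^2e^{-(1+\eps)\psi}dV,\label{eq:gamma1}\\
\int_Yu\,\psi^{-\alpha}e^{-\eps\psi}dV
&=\Gamma(m-\alpha)\,\eps^{\alpha-m}\int_Xu\,\frac{\omega^n}{n!}
\qquad(\alpha<m).\label{eq:gamma2}
\end{align}

\section{Riemann-Roch}

Following \cite{RT}, write $\tilde o(k^p)$ for a sequence of the form
$k^p\delta(k)+O(k^{p-1})$ with $\delta$ periodic of mean zero. Kawasaki's
Riemann-Roch theorem \cite{Ka}, together with the vanishing of higher cohomology
for $k\gg0$, gives
\begin{equation}\label{eq:RR}
\dim R_k=a_0k^n+a_1k^{n-1}+\tilde o(k^{n-1}),\qquad
a_0=\int_X\frac{\omega^n}{n!}\,,\quad a_1=\frac{\Sbar a_0}2\,.
\end{equation}
(A nontrivial stabiliser element contributes $\xi^k$ times a polynomial of
degree less than $n$. Here $\xi$ is the root of unity by which it acts on $L$,
and $\xi\ne1$ by faithfulness.) We use such expansions only through their
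generating functions, in which the periodic terms are of lower order.

\begin{lem}\label{lem:sum}
If $p\ge1$ and $c_k=ck^p+c'k^{p-1}+\tilde o(k^{p-1})$ then, as $\eps\to0$,
\[
\sum_{k\ge0}\frac{c_k}{(1+\eps)^{k+m}}=\frac{p!\,c}{\eps^{p+1}}
+\frac{(p-1)!\,c'+p!\,\big(\frac{p+1}2-m\big)c}{\eps^p}+o(\eps^{-p}).
\]
\end{lem}

\begin{proof}
Put $x=\log(1+\eps)$. For a root of unity $\xi$ and an integer $j\ge0$,
\[
\sum_kk^j\xi^ke^{-kx}=\Big(\!-\frac d{dx}\Big)^j\frac1{1-\xi e^{-x}}\,.
\]
As $x\to0$ this is $j!\,x^{-j-1}+O(1)$ if $\xi=1$, and is bounded otherwise. A
periodic sequence of mean zero is a linear combination of sequences $\xi^k$ with
$\xi\ne1$, and a term $o(k^{p-1})$ contributes $o(\eps^{-p})$. Finally
$(1+\eps)^{-m}x^{-p-1}=\eps^{-p-1}\big(1+(\frac{p+1}2-m)\eps+O(\eps^2)\big)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Two mean value inequalities}

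All of the analysis in this paper is contained in the following estimate.

\begin{prop}\label{prop:mean}
There is a constant $C>0$ such that the bounded functions
\[
\Theta_1=\max\Big(0,\,1-\frac{\sigma}{2\psi}-\frac C{\psi^{3/2}}\Big),\qquad
\Theta_2=\max\Big(0,\,1-\frac{3\sigma}{4\psi}-\frac C{\psi^{3/2}}\Big)
\]
have the following properties.
\begin{itemize}
\item[\textup{(a)}] For $f$ holomorphic on $Y$, we have
$|f|^2e^{-\psi}\,\Theta_1\le\|f\|^2$ at every point.
\item[\textup{(b)}] For $g$ holomorphic on $Y\times Y$, we have
$\displaystyle2^m\int_Y|g(y,y)|^2e^{-2\psi}\,\Theta_2\,dV\le\|g\|^2$.
\end{itemize}
\end{prop}

\begin{proof}
For a function $u$ on a ball $D$ about the origin of a hermitian vector space,
let $\av u(v)$ be the average of $u$ over the circle $\{e^{i\theta}v\}$. If $h$
is holomorphic then $\av{\log|h|^2}\ge\log|h(0)|^2$. So for $u$ smooth and real,
Jensen's inequality on each circle gives
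\begin{equation}\label{eq:jensen}
\int_D|h|^2e^u\,dv\ \ge\ |h(0)|^2\int_De^{\av u}\,dv.
\end{equation}
We apply this in the tangent spaces $T_yY$. They are given the norm for which
$\Omega=\ddbar|v|^2$ at $y$, and the corresponding volume form $dv$, so that
$\int e^{-|v|^2}dv=1$. Write $\Delta=\sum_a\partial_a\partial_{\bar a}$ in
unitary coordinates on $T_yY$, and abbreviate $\psi(y)$ to $\rho$.
\medskip

\noindent\textbf{Step 1: Charts.} We need holomorphic normal coordinates which
depend smoothly on their centre (compare \cite{Kap}). In local coordinates $z$,
the formula
\[
\ell_y(z)^a=(z-y)^a+\tfrac12\Gamma^a_{bc}(y)(z-y)^b(z-y)^c
\]
defines a holomorphic map to $T_yY$ which satisfies $\ell_y=0$,
$d\ell_y=\mathrm{id}$ and $\nabla d\ell_y=0$ at $y$. These conditions are
intrinsic and are preserved by convex combinations. A partition of unity in $y$
therefore gives a smooth family of such maps for $y$ in the compact set
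$\{\psi=1\}$. Let $e_y$ be the local inverse of $\ell_y$, and extend the family
to all $y\in Y$ so that it commutes with dilations. For small $\delta>0$ we
obtain holomorphic charts
\[
e_y\colon D_y=\{v\in T_yY:|v|^2<\delta\rho\}\longrightarrow Y,\qquad e_y(0)=y,
\]
in which the first derivatives of the metric vanish at the origin.

After decreasing $\delta$, the map
\[
\Phi(y,v)=\big(e_y(v),e_y(-v)\big),\qquad v\in D_y,
\]
is a diffeomorphism onto a neighbourhood of the diagonal in $Y\times Y$. Indeed
it maps the zero section onto the diagonal, with invertible derivative, so the
claim holds over the compact set $\{\frac12\le\psi\le2\}$. For small $\delta$,
two points with the same image have values of $\rho$ within a factor of $2$, so
they can be moved over this set by a dilation.

All the estimates below are uniform on $\{\psi=1\}$ by compactness. Their
dependence on $\rho$ then follows by dilation.
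\medskip

\noindent\textbf{Step 2: Taylor expansion.} Put $\phi=\psi\circ e_y$ and
$J=\det(\phi_{a\bar b})$, so that $e_y^*dV=J\,dv$. Let $P$ be the part of
bidegree $(2,2)$ in the Taylor series of $\phi$. When $\rho=1$ we have
$\phi_{a\bar b}=\delta_{ab}+O(|v|^2)$, and hence
$\log J=\Delta\phi-m+O(|v|^4)$. Averaging over circles retains only the terms of
bidegree $(j,j)$. So for all $\rho$,
\begin{equation}\label{eq:taylor}
\av\phi=\rho+|v|^2+P+O(\rho^{-3/2}|v|^5),\qquad
\av{\log J}=\Delta P+O(\rho^{-3/2}|v|^3),
\end{equation}
and $P=O(\rho^{-1}|v|^4)$. The scalar curvature at $y$ is
$-(\Delta\log J)(0)=-\Delta^2P$. Thus by Lemma \ref{lem:cone},
\begin{equation}\label{eq:P}
\Delta^2P=-\sigma(y)/\rho.
\end{equation}

\noindent\textbf{Step 3: The Jacobian of $\Phi$.} Define $\kappa(y,v)$ by
\[
\Phi^*(dV\times dV)=4^mJ(v)J(-v)\,e^{\kappa}\,dv\,dV(y).
\]
We claim that
\begin{equation}\label{eq:kappa}
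\av\kappa=O(\rho^{-3/2}|v|^3).
\end{equation}
Since $\kappa$ is invariant under dilation, we may work near $\{\psi=1\}$. Use
local holomorphic coordinates on $Y$ and the induced coordinates on its tangent
spaces. Then $e_y(v)=y+v+q(y,v)+c(y,v)+O(|v|^4)$, where $q$ and $c$ are
holomorphic homogeneous polynomials in $v$ of degrees $2$ and $3$. Half the sum
and half the difference of the two components of $\Phi$ are
\[
y+q+O(|v|^4)\qquad\text{and}\qquad v+c+O(|v|^5).
\]
The real Jacobian matrix of this pair with respect to $(y,v)$ is
\[
A=\begin{pmatrix}I+\partial q/\partial y+O(|v|^4)&O(|v|)\\
O(|v|^3)&I+\partial c/\partial v+O(|v|^4)\end{pmatrix},
\]
so $\log\det A=\tr(\partial q/\partial y)+\tr(\partial c/\partial v)+O(|v|^4)$.
Both traces change sign under $v\mapsto iv$, so $\av{\log\det A}=O(|v|^4)$.

The real Jacobian determinant of $\Phi$ is $4^m\det A$. If $\nu$ is the density
of $dV$ in our coordinates, then $dv$ has density $\nu(y)$ and
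$J(v)=\nu(e_y(v))\,|\det e_y'(v)|^2/\nu(y)$, where $e_y'$ is the complex
derivative. Therefore
\[
\kappa=\log\det A-\log|\det e_y'(v)|^2-\log|\det e_y'(-v)|^2.
\]
The last two terms are pluriharmonic in $v$ and vanish at $0$, so their averages
vanish. This proves \eqref{eq:kappa}.
\medskip

\noindent\textbf{Step 4: A Gaussian integral.} Set
\[
u_1=\log J-\phi,\qquad u_2(v)=u_1(v)+u_1(-v)+\kappa(y,v).
\]
For $j=1,2$, combine \eqref{eq:taylor} and \eqref{eq:kappa} with the inequality
$e^x\ge1+x$ to get
\[
e^{j\rho}\int_{D_y}e^{\av{u_j}}dv\ \ge\ \int_{D_y}e^{-j|v|^2}
\Big(1+j\Delta P-jP-C\rho^{-3/2}\big(|v|^3+|v|^5\big)\Big)dv.
\]
For $\rho\ge1$, extending the last integral to all of $T_yY$ changes it by an
amount exponentially small in $\rho$. A polynomial $Q$ of bidegree $(p,p)$ has
$\int e^{-j|v|^2}Q\,dv=j^{-m-p}\Delta^pQ/p!$, as one checks on monomials. So the
right hand side is at least
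\[
j^{-m}\Big(1+\Big(1-\frac1{2j}\Big)\Delta^2P-C\rho^{-3/2}\Big).
\]
Enlarge $C$ so that $\Theta_1$ and $\Theta_2$ vanish on $\{\psi\le1\}$. By
\eqref{eq:P} we then have, for every $y$,
\begin{equation}\label{eq:gauss}
\int_{D_y}e^{\av{u_j}}dv\ \ge\ j^{-m}e^{-j\psi(y)}\,\Theta_j(y).
\end{equation}
Finally, restricting the domains of integration gives
\[
\|f\|^2\ge\int_{D_y}|f\circ e_y|^2e^{u_1}dv,\qquad
\|g\|^2\ge4^m\int_Y\int_{D_y}|g\circ\Phi|^2e^{u_2}\,dv\,dV(y).
\]
Both $f\circ e_y$ and $g\circ\Phi$ are holomorphic in $v$, so (a) and (b) follow
from \eqref{eq:jensen} and \eqref{eq:gauss}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{The Bergman function of the cone}

Let $\{f_i\}$ be a union of orthonormal bases of the spaces $R_k$. Write $k_i$
for the degree of $f_i$, and put
\[
B=e^{-\psi}\sum_i|f_i|^2.
\]
Proposition \ref{prop:mean}(a) bounds $B$ from above, and Riemann-Roch shows
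that on average the bound is almost attained. To state this, call a function $u$
on $Y$, possibly depending on $\eps$, \emph{negligible} if
\[
\int_Y|u|\,e^{-\eps\psi}dV=o(\eps^{-n})\quad\text{as }\eps\to0.
\]
By \eqref{eq:gamma2}, both $\psi^{-3/2}$ and $\eps\psi^{-1}$ are negligible.

\begin{lem}\label{lem:B}
The function $B$ is bounded, and $B-1-\dfrac\sigma{2\psi}$ is negligible.
\end{lem}

\begin{proof}
Applying Proposition \ref{prop:mean}(a) at $y$ to the finite partial sums of
$\sum_i\overline{f_i(y)}f_i$ shows that $B\le1/\Theta_1$ wherever $\Theta_1>0$,
and in particular where $\psi$ is large. Since $\sum_i|f_i|^2$ increases under
dilation by $r\ge1$, it follows that $B$ is bounded on all of $Y$. Hence for $C$
large enough,
\[
\eta:=1+\frac\sigma{2\psi}+\frac C{\psi^{3/2}}-B\ \ge\ 0\quad\text{on }Y.
\]
By \eqref{eq:gamma0}, \eqref{eq:RR} and Lemma \ref{lem:sum},
\[
\int_YBe^{-\eps\psi}dV=\sum_k\frac{\dim R_k}{(1+\eps)^{k+m}}
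=\frac{n!\,a_0}{\eps^m}+\frac{(n-1)!\,(\Sbar-nm)\,a_0}{2\eps^n}+o(\eps^{-n}).
\]
By \eqref{eq:gamma2} the two displayed terms add up to
$\int_Y(1+\sigma/2\psi)e^{-\eps\psi}dV$. So
$\int_Y\eta e^{-\eps\psi}dV=o(\eps^{-n})$, and $\eta$ is negligible because it
is nonnegative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{K-semistability of cscK orbifolds}

\section{Test configurations and filtrations}

We recall the definitions of \cite[Section 6.1]{RT}. A \emph{test configuration}
for $(X,L)$ is a flat proper family $\X\to\C$ of orbischemes (Deligne-Mumford
stacks) with an ample orbi-line bundle $\L$ and a linearised $\C^*$-action
covering the standard action on $\C$, whose fibre over $1$ is $(X,L)$. It need
not be normal. Let $\C^*$ act on sections so that the coordinate $t$ on $\C$ has
weight $-1$, and let $w_k$ be the total weight on $H^0(\X_0,\L^k)$. Riemann-Roch
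\cite{To} shows that $w_k$ has the form
\begin{equation}\label{eq:w}
w_k=b_0k^{n+1}+b_1k^n+\tilde o(k^n),
\end{equation}
and this defines $b_0$ and $b_1$. We need no formula for either of them.

\begin{defn}
The \emph{Futaki invariant} of $(\X,\L)$ is\footnote{With the opposite
convention for weights the same number is $(a_0b_1-a_1b_0)/a_0^2$, which is the
formula printed in \cite[Section 6.1]{RT}. The sign is the usual one: as in
\cite[Section 7]{RT}, deformation to the normal cone of $Z$ has $F_1$ equal to a
positive multiple of the difference of slopes $\mu(X)-\mu_c(\mathcal I_Z)$.}
\[
F_1=\frac{a_1b_0-a_0b_1}{a_0^2}=\frac1{a_0}\Big(\frac\Sbar2\,b_0-b_1\Big).
\]
The pair $(X,L)$ is \emph{K-semistable} if $F_1\ge0$ for all test
configurations.
\end{defn}

Twisting the linearisation by a character adds $ck$ to every weight in degree
$k$, for some integer $c$. This replaces $b_j$ by $b_j+ca_j$ and leaves $F_1$
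unchanged. The next lemma is the construction of \cite{WN}, which applies
equally to orbifolds.

\begin{lem}\label{lem:filt}
After such a twist there are filtrations
$R_k=\F^0R_k\supset\F^1R_k\supset\cdots$ with
\[
\F^pR_k\cdot\F^qR_l\subset\F^{p+q}R_{k+l},\qquad \F^pR_k=0\ \text{ for }p>Ck,
\]
such that $w_k=\sum_{p\ge1}\dim\F^pR_k$ for $k\gg0$.
\end{lem}

\begin{proof}
Let $M_k=H^0(\X,\L^k)$. By properness and ampleness, each $M_k$ is a finite
$\C[t]$-module and $M=\bigoplus_kM_k$ is a finitely generated algebra. By
flatness $M$ has no $t$-torsion. The action trivialises the family over $\C^*$,
so $M\subset M[t^{-1}]=R[t,t^{-1}]$, where $R$ has weight zero. Decomposing into
weight spaces,
\[
M_k=\bigoplus_{p\in\mathbb Z}t^{-p}\F^pR_k,\qquad
\F^pR_k:=\{f\in R_k:t^{-p}f\in M_k\}.
\]
This filtration is decreasing and multiplicative, since $M$ is a
$\C[t]$-algebra. It equals $R_k$ for $p\ll0$ and is zero for $p\gg0$. The weight
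$p$ part of $M_k/tM_k$ is $\F^pR_k/\F^{p+1}R_k$, and $M_k/tM_k=H^0(\X_0,\L^k)$
for $k\gg0$ by Serre vanishing. Now $M_0=\C[t]$, so $M/tM$ is generated by
finitely many weight vectors of positive degree. Its weights in degree $k$
therefore lie in $[-ck,ck]$ for some integer $c$, and a twist moves them into
$[0,2ck]$.
\end{proof}

Redefine finitely many $w_k$ so that the formula of the lemma holds for all $k$.
This does not affect \eqref{eq:w}. By Gram-Schmidt we may choose the basis
$\{f_i\}$, and integers $0\le\lambda_i\le Ck_i$, so that $\F^pR_k$ is spanned by
the $f_i$ with $k_i=k$ and $\lambda_i\ge p$. Then $w_k=\sum_{k_i=k}\lambda_i$.
Put
\[
B_\lambda=e^{-\psi}\sum_i\lambda_i|f_i|^2,\qquad
W(\eps)=\int_YB_\lambda e^{-\eps\psi}dV=\sum_k\frac{w_k}{(1+\eps)^{k+m}}\,.
\]
Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:W}
W(\eps)=\frac{m!\,b_0}{\eps^{m+1}}
+\frac{n!\,\big(b_1-\frac{nm}2b_0\big)}{\eps^m}+o(\eps^{-m}).
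\end{equation}
Since $k\eps\le(1+\eps)^k$ and $B$ is bounded, we also have
\begin{equation}\label{eq:Blambda}
0\le B_\lambda e^{-\eps\psi}\le\frac C\eps\,e^{-(1+\eps)\psi}
\sum_i(1+\eps)^{k_i}|f_i|^2=\frac C\eps\,B\big(\sqrt{1+\eps}\,y\big)
\le\frac{C'}\eps
\end{equation}
at each $y\in Y$.

\section{Doubling the degree}

The sum $W(\eps)$ is dominated by degrees of order $1/\eps$. So the comparison
of $\overline\lambda_{2k}$ with $2\overline\lambda_k$ from the Introduction
becomes a comparison of $W(\eps)$ with $W(2\eps)$.

\begin{prop}\label{prop:doubling}
As $\eps\to0$,
\[
2^{m+1}\int_YB_\lambda\Big(1-\frac\sigma{4\psi}\Big)e^{-2\eps\psi}dV\ \le\
W(\eps)+o(\eps^{-m}).
\]
\end{prop}

\begin{proof}
Give $R_k$ a second hermitian norm,
$\|f\|_*^2=2^m\int_Y|f|^2e^{-2\psi}\Theta_2\,dV$. Fix $k$ and $p\ge1$, and
consider the functions $f_i(y)f_j(y')$ on $Y\times Y$ with $k_i+k_j=k$ and
$\lambda_i+\lambda_j\ge p$. They are orthonormal. Restriction to the diagonal is
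a linear map $T$ from their span to $(\F^pR_k,\|\cdot\|_*)$, by Lemma
\ref{lem:filt}, and it has norm at most $1$, by Proposition \ref{prop:mean}(b).
Hence
\[
\sum_{\substack{k_i+k_j=k\\ \lambda_i+\lambda_j\ge p}}\|f_if_j\|_*^2
=\tr(T^*T)\le\operatorname{rank}T\le\dim\F^pR_k.
\]
Summing over $p\ge1$,
\begin{equation}\label{eq:key}
\sum_{k_i+k_j=k}(\lambda_i+\lambda_j)\,\|f_if_j\|_*^2\ \le\ w_k.
\end{equation}
Let $\Theta^\eps(y)=\Theta_2(\sqrt{1+\eps}\,y)$. Dilating the variable of
integration shows that, for $f\in R_k$,
\[
(1+\eps)^{-k-m}\|f\|_*^2=2^m\int_Y|f|^2e^{-2(1+\eps)\psi}\,\Theta^\eps\,dV.
\]
So multiplying \eqref{eq:key} by $(1+\eps)^{-k-m}$ and summing over $k$ gives
\[
2^{m+1}\int_YB_\lambda\,B\,\Theta^\eps\,e^{-2\eps\psi}dV\ \le\ W(\eps).
\]
The functions $\Theta^\eps$ are uniformly bounded. Considering the regions
$\psi\ge1$ and $\psi\le1$ separately, we see that
\[
\Big(1+\frac\sigma{2\psi}\Big)\Theta^\eps
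=1-\frac\sigma{4\psi}+O\big(\psi^{-3/2}+\eps\psi^{-1}\big).
\]
By Lemma \ref{lem:B}, then, $B\Theta^\eps$ differs from $1-\sigma/4\psi$ by a
negligible function. By \eqref{eq:Blambda}, the integral of a negligible
function against $B_\lambda e^{-2\eps\psi}dV$ is
$\eps^{-1}o(\eps^{-n})=o(\eps^{-m})$.
\end{proof}

\begin{thm}\label{thm:futaki}
For any orbifold K\"ahler metric $\omega\in c_1(L)$ and any test configuration,
\[
-2\,n!\,a_0F_1\ \le\ \liminf_{\eps\to0}\ \eps^m\int_Y\frac{S-\Sbar}\psi\,
B_\lambda e^{-\eps\psi}dV.
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:doubling} says that
\[
2^{m+1}W(2\eps)-W(\eps)\ \le\ 2^{m-1}\int_Y\frac\sigma\psi\,
B_\lambda e^{-2\eps\psi}dV+o(\eps^{-m}).
\]
Substitute \eqref{eq:W} on the left, where the leading terms cancel. Multiplying
by $2\eps^m$ and then writing $\eps$ in place of $2\eps$, we get
\begin{equation}\label{eq:last}
n!\,(2b_1-nm\,b_0)\ \le\ \eps^m\int_Y\frac\sigma\psi\,
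B_\lambda e^{-\eps\psi}dV+o(1).
\end{equation}
Now $\sigma=(S-\Sbar)+(\Sbar-nm)$. Since $w_k/(k+n)=b_0k^n+O(k^{n-1})$,
equations \eqref{eq:gamma0} and \eqref{eq:gamma1} give
\[
\eps^m\int_Y\frac{B_\lambda}\psi\,e^{-\eps\psi}dV
=\eps^m\sum_k\frac{w_k}{k+n}\,(1+\eps)^{1-k-m}\ \longrightarrow\ n!\,b_0.
\]
Subtracting $\Sbar-nm$ times this from \eqref{eq:last} leaves
$n!\,(2b_1-\Sbar b_0)=-2\,n!\,a_0F_1$ on the left.
\end{proof}

When $S$ is constant the right hand side in Theorem \ref{thm:futaki} vanishes.
This proves Theorem \ref{thm:main}:

\begin{cor}
If $\omega$ is cscK then $F_1\ge0$ for every test configuration for $(X,L)$.
\end{cor}

\begin{rmk}
There is a simple check on the constants. For the filtration with
$\lambda_i=k_i$ we have $b_j=a_j$. When $S$ is constant, both sides of
\eqref{eq:last} then tend to $n!\,(\Sbar-nm)\,a_0$, so nothing has been lost.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
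\chapter{Application to the Calabi functional}

For $1<p<\infty$, define the norm of a test configuration by
\[
\|\X\|_p^p=\limsup_{k\to\infty}\ k^{-n}\sum_{k_i=k}
\Big|\frac{\lambda_i}k-\frac{b_0}{a_0}\Big|^p.
\]
For manifolds and even $p$ the following inequality is Donaldson's \cite{Do}.
For orbifolds, the case $p=2$ with an unspecified constant is implicit in
\cite[Section 6.2]{RT}.

\begin{thm}\label{thm:calabi}
Let $\frac1p+\frac1q=1$. For any orbifold K\"ahler metric $\omega\in c_1(L)$ and
any test configuration,
\[
-2a_0F_1\ \le\ \|\X\|_p\left(\int_X|S-\Sbar|^q\,\frac{\omega^n}{n!}\right)^{1/q}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:B} and \eqref{eq:gamma2}, every bounded function $u$ on $X$
satisfies
\begin{equation}\label{eq:equi}
\eps^m\int_Yu\,Be^{-\eps\psi}dV\ \longrightarrow\ n!\int_Xu\,\frac{\omega^n}{n!}\,.
\end{equation}
Put $x_i=\lambda_i/(k_i+n)-b_0/a_0$. Using \eqref{eq:gamma1}, and
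\eqref{eq:equi} with $u=S-\Sbar$, Theorem \ref{thm:futaki} becomes
\[
-2\,n!\,a_0F_1\ \le\ \liminf_{\eps\to0}\ \eps^m\sum_i\int_Yx_i\,(S-\Sbar)\,
|f_i|^2e^{-(1+\eps)\psi}dV.
\]
By H\"older's inequality and \eqref{eq:gamma0}, the quantity on the right is at
most
\[
\Big(\eps^m\sum_i\frac{|x_i|^p}{(1+\eps)^{k_i+m}}\Big)^{1/p}
\Big(\eps^m\int_Y|S-\Sbar|^qBe^{-\eps\psi}dV\Big)^{1/q}.
\]
Since $x_i=\lambda_i/k_i-b_0/a_0+O(k_i^{-1})$ for $k_i\ge1$, the first bracket
has upper limit at most $n!\,\|\X\|_p^p$. The limit of the second is given by
\eqref{eq:equi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BHJ2}

\bibitem[ACL]{ACL} V.~Apostolov, D.~M.~J. Calderbank and E.~Legendre.
\emph{Weighted K-stability of polarized varieties and extremality of Sasaki
manifolds}. arXiv:2012.08628.

\bibitem[Be]{Be} R.~Berman. \emph{Bergman kernels and local holomorphic Morse
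inequalities}. Math. Z. 248 (2004).

\bibitem[BB]{BB} R.~Berman and B.~Berndtsson. \emph{Convexity of the K-energy on
the space of K\"ahler metrics and uniqueness of extremal metrics}. J. Amer.
Math. Soc. 30 (2017).

\bibitem[Bn]{Bn} B.~Berndtsson. \emph{Bergman kernels related to Hermitian line
bundles over compact complex manifolds}. Contemp. Math. 332 (2003).

\bibitem[BHJ]{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson. \emph{Uniform
K-stability, Duistermaat-Heckman measures and singularities of pairs}. Ann.
Inst. Fourier 67 (2017).

\bibitem[BHJ2]{BHJ2} S.~Boucksom, T.~Hisamoto and M.~Jonsson. \emph{Uniform
K-stability and asymptotics of energy functionals in K\"ahler geometry}. J. Eur.
Math. Soc. 21 (2019).

\bibitem[CS]{CS} T.~C. Collins and G.~Sz\'ekelyhidi. \emph{K-semistability for
irregular Sasakian manifolds}. J. Differential Geom. 109 (2018).

\bibitem[Do]{Do} S.~K. Donaldson. \emph{Lower bounds on the Calabi functional}.
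J. Differential Geom. 70 (2005).

\bibitem[Fi]{Fi} S.~Finski. \emph{On the metric structure of section ring}.
arXiv:2209.03853.

\bibitem[Fi2]{Fi2} S.~Finski. \emph{Toeplitz operators, submultiplicative
filtrations and weighted Bergman kernels}. arXiv:2411.05566.

\bibitem[Kap]{Kap} M.~Kapranov. \emph{Rozansky-Witten invariants via Atiyah
classes}. Compositio Math. 115 (1999).

\bibitem[Kaw]{Ka} T.~Kawasaki. \emph{The Riemann-Roch theorem for complex
V-manifolds}. Osaka J. Math. 16 (1979).

\bibitem[KR]{KR} S.~Kim and J.~Ross. \emph{Orbifold Bergman kernels}.
arXiv:2605.24572.

\bibitem[Lu]{Lu} Z.~Lu. \emph{On the lower order terms of the asymptotic
expansion of Tian-Yau-Zelditch}. Amer. J. Math. 122 (2000).

\bibitem[MSY]{MSY} D.~Martelli, J.~Sparks and S.-T. Yau. \emph{Sasaki-Einstein
manifolds and volume minimisation}. Comm. Math. Phys. 280 (2008).

\bibitem[RT]{RT} J.~Ross and R.~P. Thomas. \emph{Weighted projective embeddings,
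stability of orbifolds and constant scalar curvature K\"ahler metrics}.
J. Differential Geom. 88 (2011). arXiv:0907.5214.

\bibitem[RT2]{RT2} J.~Ross and R.~P. Thomas. \emph{Weighted Bergman kernels on
orbifolds}. J. Differential Geom. 88 (2011).

\bibitem[Sz]{Sz} G.~Sz\'ekelyhidi. \emph{Filtrations and test-configurations}.
Math. Ann. 362 (2015).

\bibitem[Ti]{Ti} G.~Tian. \emph{On a set of polarized K\"ahler metrics on
algebraic manifolds}. J. Differential Geom. 32 (1990).

\bibitem[To]{To} B.~To\"en. \emph{Th\'eor\`emes de Riemann-Roch pour les champs
de Deligne-Mumford}. K-Theory 18 (1999).

\bibitem[vC]{vC} C.~van Coevering. \emph{Monge-Amp\`ere operators, energy
functionals, and uniqueness of Sasaki-extremal metrics}. arXiv:1511.09167.

\bibitem[WN]{WN} D.~Witt Nystr\"om. \emph{Test configurations and Okounkov
bodies}. Compositio Math. 148 (2012).

\bibitem[Ze]{Ze} S.~Zelditch. \emph{Szeg\H o kernels and a theorem of Tian}.
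Internat. Math. Res. Notices (1998).

\end{thebibliography}
\end{document}
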